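\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[One prime and two squares of primes]
{Diophantine approximation by one prime and two squares of primes,
without powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix nonzero real numbers $\lambda_1,\lambda_2$. We prove that, for every
$\lambda_3$ outside a set of Hausdorff dimension zero, the values of
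$\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^2$ at primes are dense in $\R$ if the
coefficients have mixed signs, and that the gaps between them tend to zero if the
coefficients are positive. For such $\lambda_3$ this removes all the powers of two
from a theorem of Languasco and Settimi. The same conclusions hold for diagonal
quadratic forms in four prime variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda_0,\dots,\lambda_3$ be nonzero real numbers. This paper concerns the
values taken at primes by the forms
\begin{align}
\label{form3}
F&=\lambda_1p_1+\lambda_2p_2^2+\lambda_3p_3^2,\\
\label{form4}
F&=\lambda_0p_0^2+\lambda_1p_1^2+\lambda_2p_2^2+\lambda_3p_3^2 .
\end{align}
Suppose that the coefficients are not all in rational ratio. One expects the values
to be dense in $\R$ when the signs are mixed, and the gaps between them to tend to
zero when the coefficients are positive. In both forms the reciprocals of the
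exponents add up to $2$, as they do in the binary Goldbach problem. Hence even
square-root cancellation in every exponential sum would not settle the question.
Earlier work relaxes it in one of three ways.

The first is to add summands. Linnik \cite{Linnik} showed that a bounded number of
powers of two is enough to complete Goldbach's problem; see
Heath-Brown and Puchta \cite{HBP}, Pintz and Ruzsa \cite{PR} and H.~Li and
Z.~Liu \cite{LL} for explicit versions. Parsell \cite{Parsell} carried this idea
over to inequalities, and his bound was lowered by Languasco and Zaccagnini
\cite{LZ1}. For the form \eqref{form3}, with mixed signs, $\lambda_2/\lambda_3$
irrational and $\lambda_i/\mu_i$ rational for $i\le3$, W.P.~Li and Wang \cite{LW}
and then Languasco and Settimi \cite{LS} proved that
\begin{equation}
\label{with-powers}
|F+\mu_12^{m_1}+\dots+\mu_s2^{m_s}+\varpi|<\eta
\end{equation}
has infinitely many solutions once $s\ge s_0$. Here $s_0$ depends on the
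coefficients and grows like $\log(1/\eta)$; in the numerical example of \cite{LS}
one has $\eta=1$ and $s_0=120$. One may instead add a power of a further prime,
as in Vaughan \cite{Vaughan74}, Languasco and Zaccagnini \cite{LZ2} and
Gambini \cite{Gambini}.

The second is to approximate only almost all real numbers. Results of this kind
are due to Br\"udern, Cook and Perelli \cite{BCP}, Cook and Fox \cite{CF},
Harman \cite{Harman} and Parsell and Wooley \cite{PW}, among others.

The third is to let one coefficient vary and discard a set of Lebesgue measure
zero. Bourgain \cite{Bourgain} studied small values of indefinite ternary diagonal
forms in this way, and Ghosh and Kumaraswamy \cite{GK} treated prime variables.

We add no summand and omit no real number, and the set of coefficients that we
discard has dimension zero.

\begin{Thm}
There is an absolute constant $c>0$ with the following property. Let $F$ be either
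of the forms \eqref{form3} and \eqref{form4}, and fix all its coefficients except
$\lambda_3$. Then there is a set $\E\subset\R$ of Hausdorff dimension zero such
that the following holds for every $\lambda_3\notin\E$.
\begin{enumerate}
\item[(i)] If the coefficients are not all of the same sign, then for every real
$\varpi$ there are infinitely many solutions in primes to
\[
|F+\varpi|<\exp\bigl(-(\log\max_j p_j)^{c}\bigr).
\]
\item[(ii)] If the coefficients are positive, then for every sufficiently large
real $v$ there is a solution in primes to
\[
|F-v|<\exp\bigl(-(\log v)^{c}\bigr).
\]
Moreover, for every fixed $\delta>0$,
\begin{equation}
\label{asymptotic}
\sum_{|F-v|<\delta}\ \prod_j\log p_j\sim 2\delta\,C_F\,v\qquad(v\to\infty),
\end{equation}
where $C_F=\pi/(4\lambda_1\sqrt{\lambda_2\lambda_3})$ for \eqref{form3} and
$C_F=\pi^2/(16\sqrt{\lambda_0\lambda_1\lambda_2\lambda_3})$ for \eqref{form4}.
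\end{enumerate}
\end{Thm}

Thus for $\lambda_3\notin\E$ one can take $s=0$ in \eqref{with-powers}, for all
$\eta$ and $\varpi$. For the form \eqref{form4}, the two parts are analogues in
four prime variables of the conjectures of Oppenheim and of Davenport--Lewis. As
far as we know, (ii) is new even for Lebesgue almost all $\lambda_3$. The proof
does not decide whether any given algebraic number lies in $\E$, and the problem
for \emph{every} irrational ratio remains open.

The set $\E$ cannot in general be taken countable. Let the fixed coefficients be
$1$, and let $\lambda_3$ be one of the uncountably many positive numbers with
$|\lambda_3-a/q|<e^{-q}$ for infinitely many $q$. For such a $q$ put
$v=\lfloor e^{q/2}\rfloor+1/(2q)$. Every value of $F$ near $v$ is within
$O(e^{-q/2})$ of $q^{-1}\Z$, so $|F-v|\ge1/(3q)$ and the first assertion of (ii)
fails.

In our proof the sum over powers of two in \cite{LS} is replaced by a sum over
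hypothetical counterexamples, in the spirit of Wooley \cite{Wooley}. Take
$\lambda_2=1$ and let $S_2(\alpha)$ be the exponential sum over squares of primes.
If many pairs $(\lambda_3,v)$ were exceptional, an average of the sums
$S_2(\lambda_3\alpha)e(-v\alpha)$ would have small mean square, because the
sequences $\lambda_3n^2-v$ are almost disjoint (Lemma \ref{hyperbola}). This
disposes of those $\alpha$ at which $S_2(\alpha)$ has roughly square-root size.

The main point is Lemma \ref{large-values}: all the other points of the minor arc
contribute negligibly to $\int|S_2(\alpha)S_2(\lambda_3\alpha)|^2\dx\alpha$.
Pointwise bounds such as that of \cite{Ghosh} are far too weak to give this. We
split the primes into a sieve model, to which Weyl's inequality applies, and a
remainder whose Gowers $U^3$ norm is small by a theorem of Leng \cite{Leng}. For
the remainder we use, as in the large sieve, that squares occupy only a proportion
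$2^{-k}$ of the reduced classes modulo a product of $k$ odd primes.

The use of Gowers norms in problems with squares of primes goes back to Green and
Sawhney \cite{GS}, who found infinitely many primes $p^2+4q^2$. Sums of four
squares of primes are the subject of the recent preprint \cite{Four}, which also
cites \cite{GS} and \cite{Leng}. We have not examined its proofs and use nothing
from it; we claim no priority for any auxiliary estimate that the two papers may
share.

The estimate behind the Theorem also says something about every irrational ratio.

\begin{Cor}
Let $F$ be either of the forms \eqref{form3} and \eqref{form4}, with coefficients
not all of the same sign and with $\lambda_2/\lambda_3$ irrational. Then, for every
real $\mu$ outside a set of Hausdorff dimension zero, the numbers $F+\mu2^m$, with
$m\ge1$ and prime $p_j$, are dense in $\R$.
\end{Cor}

\section{Definitions}

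After dividing by $\lambda_2$, and decreasing $c$ if necessary, we may assume that
$\lambda_2=1$. We write $\beta=\lambda_3$. A countable union of sets of dimension
zero has dimension zero, so we may confine $\beta$ to a compact interval $\B$ not
containing $0$. Implied constants may depend on $\B$ and on the fixed coefficients.
As usual $e(u)=\exp(2\pi iu)$, $\|u\|$ is the distance from $u$ to $\Z$,
$\omega(n)$ counts the distinct prime factors of $n$, and $\tau_j$ is the $j$-fold
divisor function, with $\tau=\tau_2$. We use the standard bounds for moments of
divisor functions without comment.

Let $c_0\in(0,1/10]$ be the constant of Lemma \ref{leng} below and put
$\kappa=c_0/2$. For a large parameter $X$ set
\[
N=X^{1/2},\quad L=\log X,\quad H=\exp(L^{\kappa}),\quad \eta=H^{-1/4},\quad
T=\exp(L^{1/4}),\quad P=T^3 .
\]
Let $k=\lceil100L^\kappa\rceil$ and let $D$ be the product of the first $k$ odd
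primes. Then
\begin{equation}
\label{sizes}
H^{69}\le2^k\le D,\qquad \log D\ll L^\kappa\log L .
\end{equation}
In particular $L=H^{o(1)}$, $D=T^{o(1)}$ and $T=X^{o(1)}$.

We use the Davenport--Heilbronn method. For $j=1,2$ let
\[
S_j(\alpha)=\sum_{p^j\le X}\log p\;e(p^j\alpha).
\]
Put $A(\alpha)=S_1(\lambda_1\alpha)$ for the form \eqref{form3} and
$A(\alpha)=S_2(\lambda_0\alpha)S_2(\lambda_1\alpha)$ for the form \eqref{form4}.
The kernel $K(\alpha,\eta)=(\sin(\pi\eta\alpha)/(\pi\alpha))^2$ satisfies
\begin{equation}
\label{kernel}
0\le K(\alpha,\eta)\le\min(\eta^2,\alpha^{-2}),\qquad
\int_\R K(\alpha,\eta)e(u\alpha)\dx\alpha=\max(0,\eta-|u|).
\end{equation}
Integration against $K(\alpha-t,1/2)$ shows that a nonnegative trigonometric sum
$\Psi(\alpha)=\sum_\nu g_\nu e(\nu\alpha)$ with real frequencies satisfies,
uniformly in $t$,
\begin{equation}
\label{local-mean}
\int_t^{t+1}\Psi(\alpha)\dx\alpha\ll\sum_{|\nu|\le1/2}|g_\nu| .
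\end{equation}

For $\beta\in\B$, $v\in\R$ and measurable $\mathfrak X\subset\R$ define
\[
I(\beta,v;\mathfrak X)=\int_{\mathfrak X}
A(\alpha)S_2(\alpha)S_2(\beta\alpha)e(-v\alpha)K(\alpha,\eta)\dx\alpha .
\]
Let $\Omega$ be the box $[0,X]\times[0,N]^2$ for \eqref{form3} and $[0,N]^4$ for
\eqref{form4}. By \eqref{kernel},
\begin{equation}
\label{count}
I(\beta,v;\R)=\sum_{\mathbf p\in\Omega}\max(0,\eta-|F(\mathbf p)-v|)\prod_j\log p_j ,
\end{equation}
and the expected size of this sum is
\[
\J(\beta,v)=\int_\Omega\max(0,\eta-|F(\mathbf t)-v|)\dx\mathbf t .
\]
The major, minor and trivial arcs are
\[
\M=\{|\alpha|\le P/X\},\qquad \m=\{P/X<|\alpha|\le H\},\qquad \tr=\{|\alpha|>H\}.
\]
We shall prove that, uniformly in $\beta\in\B$ and $v\in\R$,
\begin{align}
\label{major-goal}
I(\beta,v;\M)&=\J(\beta,v)+O(\eta^3X),\\
\label{trivial-goal}
I(\beta,v;\tr)&\ll\eta^3X .
\end{align}
Call $\beta\in\B$ \emph{resonant} if $\|r\beta\|\le P/X$ for some integer
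$1\le r\le P$. Call a pair $(\beta,v)\in\B\times\R$ \emph{bad} if $\beta$ is not
resonant and $|I(\beta,v;\m)|>\eta^3X$. Our main estimate is that
\begin{equation}
\label{minor-goal}
\text{the bad pairs can be covered by at most $T^{100}$ rectangles of size
$(2/X)\times2$.}
\end{equation}

\section{Lemmas}

We begin with the mean values. Let
$\rho(n)=\sum\log p\log p'$, the sum being over primes $p,p'\le N$ with
$p^2-p'^2=n$, so that $|S_2(\alpha)|^2=\sum_{|n|\le X}\rho(n)e(n\alpha)$.

\begin{lem}
\label{means}
We have $\rho(0)\ll NL$ and $\rho(n)\le L^2\tau(|n|)$ for $n\ne0$. Uniformly in $t$,
\[
\int_0^1|S_2(\alpha)|^4\dx\alpha\ll XL^7,\qquad
\int_t^{t+1}|A(\alpha)|^2\dx\alpha\ll XL^7 .
\]
\end{lem}

\begin{proof}
The bounds for $\rho$ follow from Chebyshev's estimate and from
$n=(p-p')(p+p')$. Parseval's identity then gives the fourth moment, as well as
$\int_0^1|S_1|^2\ll XL$. The last bound follows by periodicity and Cauchy's
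inequality.
\end{proof}

\begin{lem}[Vaughan \cite{VaughanBook}, Lemma 2.2]
\label{min-sum}
If $(a,q)=1$, $|\theta-a/q|\le q^{-2}$ and $1\le M\le X$, then
\[
\sum_{d\le M}\min\bigl(X/d,\|d\theta\|^{-1}\bigr)\ll(X/q+M+q)\log(2Xq).
\]
\end{lem}

Next we recall two facts about Gowers norms. For a finitely supported real function
$g$ on an abelian group put
\[
\Gamma(g)=\sum_{x,h_1,h_2,h_3}\ \prod_{\epsilon\in\{0,1\}^3}
g(x+\epsilon_1h_1+\epsilon_2h_2+\epsilon_3h_3).
\]
For $g$ on $\Z/M\Z$ let $\|g\|_{U^3(M)}^8=\Gamma(g)/M^4$, and for $g$ on $\Z$ let
$\|g\|_{U^3[N]}^8=\Gamma(g1_{[1,N]})/\Gamma(1_{[1,N]})$.

Let $Q=\exp((\log N)^{1/10})$ and $\Pi=\prod_{p<Q}p$. The Siegel model of Tao and
Ter\"av\"ainen \cite{TT} for the von Mangoldt function $\Lambda$ is
\[
\Lambda_S(n)=\psi(n)1_{(n,\Pi)=1},\qquad
\psi(n)=\frac{\Pi}{\varphi(\Pi)}\bigl(1-n^{\sigma-1}\chi(n)\bigr).
\]
Here $\chi$ is the exceptional real character of conductor at most $Q$ and
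$\sigma<1$ is the exceptional zero of its $L$-function. If there is no such zero,
the term containing $\chi$ is omitted. In either case $\psi(n)\ll L$.

\begin{lem}[Leng \cite{Leng}, Theorem 2]
\label{leng}
There is an absolute constant $c_0\in(0,1/10]$ such that
$\|\Lambda-\Lambda_S\|_{U^3[N]}\ll\exp(-(\log N)^{c_0})$.
\end{lem}

\begin{lem}[Generalized von Neumann inequality; see \cite{TV}, \S11.1]
\label{von-neumann}
Let $M\ge5$ be prime and let $l_1,\dots,l_4$ be pairwise linearly independent
linear forms in two variables over $\Z/M\Z$. If $g_1,g_2,g_3$ are complex functions
and $g_4$ is a real function on $\Z/M\Z$, then
\[
\Bigl|\sum_{s,t\bmod M}\ \prod_{i=1}^4g_i(l_i(s,t))\Bigr|
\le M^2\,\|g_4\|_{U^3(M)}\prod_{i=1}^3\|g_i\|_\infty .
\]
\end{lem}

Let $f(n)=\log n$ if $n$ is prime and $f(n)=0$ otherwise. Define
$f_1(n)=f(n)-\Lambda_S(n)$ if $1\le n\le N$ and $(n,D)=1$, and $f_1(n)=0$ for all
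other $n$. Since $D\mid\Pi$, the functions $f_1$ and $\Lambda-\Lambda_S$ differ at
$O(N^{1/2})$ points of $[1,N]$, and by $O(L)$ at each. Their difference therefore
has $U^3[N]$ norm $O(LN^{-1/16})$. By Lemma \ref{leng} and \eqref{sizes},
\begin{equation}
\label{uniform}
f_1(n)\ll L,\qquad \|f_1\|_{U^3[N]}\ll D^{-10}.
\end{equation}

Estimating the next sum by absolute values would give a factor $4^k$ in place of
$2^{3k/2}$. The saving of $2^{k/2}$ is what drives the proof.

\begin{lem}
\label{correlation}
Let $\gamma(u)=\sum_{x^2-y^2=Du}f_1(x)f_1(y)$. Then
\[
\sum_{u\ne0}\gamma(u)^2\ll2^{3k/2}XL^7/D .
\]
\end{lem}

\begin{proof}
If $(xy,D)=1$ and $D\mid x^2-y^2$, each prime factor of $D$ divides exactly one of
$x-y$ and $x+y$. So there is a unique factorization $D=dd'$ with $x-y=ds$ and
$x+y=d't$ for integers $s,t$. Put $g(2x)=f_1(x)$ and let $g$ vanish at odd
integers. Then
\[
\gamma(u)=\sum_{\substack{st=u\\ t\ge1}}\Phi(s,t),\qquad
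\Phi(s,t)=\sum_{dd'=D}g(d't+ds)\,g(d't-ds).
\]
The sum defining $\Phi$ has $2^k$ terms, and a term vanishes unless $|s|\le N/d$
and $1\le t\le2N/d'$. Two applications of Cauchy's inequality give
\[
\sum_{u\ne0}\gamma(u)^2\le\sum_{s\ne0,\,t\ge1}\tau(|st|)\Phi(s,t)^2
\le(\Sigma_0\Sigma_2)^{1/2},
\]
where
\[
\Sigma_0=\sum_{s,t\in\Z}\Phi(s,t)^2,\qquad
\Sigma_2=\sum_{s\ne0,\,t\ge1}\tau(|st|)^2\Phi(s,t)^2 .
\]
By Cauchy's inequality in $d$,
\begin{equation}
\label{sigma2}
\Sigma_2\ll2^kL^4\sum_{dd'=D}\ \sum_{1\le s\le N/d}\tau(s)^2
\sum_{1\le t\le2N/d'}\tau(t)^2\ll4^kXL^{10}/D .
\end{equation}

In $\Sigma_0$ we expand the square, obtaining two factorizations
$D=d_1d_1'=d_2d_2'$. The terms with $d_1=d_2$ contribute $O(2^kXL^4/D)$. A pair
with $d_1\ne d_2$ contributes
\begin{equation}
\label{off-diagonal}
\sum_{|s|,|t|\le2N}\ \prod_{i=1}^4g(l_i(s,t)),
\end{equation}
where the $l_i$ are the forms $d_1't\pm d_1s$ and $d_2't\pm d_2s$. Choose a prime
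$M\in[10DN,20DN]$. Up to sign, the determinants of pairs of these forms are $2D$
and $d_1d_2'\pm d_1'd_2$. They are nonzero and smaller than $M$ in absolute value,
so the forms are pairwise independent modulo $M$.

Since $|l_i|\le4DN$ in \eqref{off-diagonal}, the sum is unchanged if we regard $g$
as a function on $\Z/M\Z$. Dilation by $2$ preserves the $U^3(M)$ norm, so
$\|g\|_{U^3(M)}\le\|f_1\|_{U^3[N]}$. Expand the condition $|s|,|t|\le2N$ in
additive characters modulo $M$. The absolute values of the coefficients have sum
$O(L^2)$, and each character is a function of $l_1$ times a function of $l_2$, both
of modulus $1$. By Lemma \ref{von-neumann} and \eqref{uniform}, the sum
\eqref{off-diagonal} is $O(M^2L^5D^{-10})=O(XL^5D^{-8})$. There are at most
$4^k\le D^2$ pairs, so $\Sigma_0\ll2^kXL^4/D$. Together with \eqref{sigma2}, this
proves the lemma.
\end{proof}

We now construct a pointwise majorant for $|S_2|^2$. Let $\NN(Z)$ be the set of
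real $\alpha$ such that $|q\alpha-a|\le Z/X$ for some integers $a$ and
$1\le q\le Z$. Put
\[
\Upsilon(\alpha)=\sum_Z\frac XZ\,1_{\NN(Z)}(\alpha),
\]
where $Z$ runs over those of the numbers $1,2,4,\dots$ which do not exceed $N/T^2$.

\begin{lem}
\label{majorant}
There are bounded nonnegative measurable functions $V$ and $R$ of period $1$ with
\[
\int_0^1V\ll NH^{-34},\qquad \int_0^1V^2\ll DXH^{-34},\qquad
\int_0^1R^2\ll XH^{-100},
\]
such that for every real $\alpha$
\[
|S_2(\alpha)|^2\ll T^3N+V(D\alpha)+R(\alpha)+T^{1/10}\Upsilon(\alpha).
\]
\end{lem}

\begin{proof}
Write $S(g,\alpha)=\sum_{1\le n\le N}g(n)e(n^2\alpha)$. As in Brun's pure sieve,
and with $\mu(d)$ denoting the M\"obius function, put
\[
f_2(n)=\psi(n)\sum_{\substack{d\mid(n,\Pi)\\ \omega(d)<k}}\mu(d),\qquad
f_3=\Lambda_S-f_2 .
\]
The primes dividing $D$ contribute $O(\log D)$ to $S_2$, so
\[
S_2(\alpha)=S(f_1,\alpha)+S(f_2,\alpha)+S(f_3,\alpha)+O(\log D).
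\]

\medskip\noindent\textbf{Estimation of $S(f_1,\alpha)$.}
On the support of $f_1$, the square $n^2$ lies in one of $\varphi(D)/2^k$ classes
modulo $D$. Cauchy's inequality over these classes gives
\[
|S(f_1,\alpha)|^2\le D2^{-k}\sum_u\gamma(u)e(Du\alpha)\ll DNL^2+V_0(D\alpha),
\]
where $V_0(\theta)=D2^{-k}|\sum_{u\ne0}\gamma(u)e(u\theta)|$. By Parseval's
identity, Lemma \ref{correlation} and \eqref{sizes},
\[
\int_0^1V_0^2\ll2^{-k/2}DXL^7\ll DXH^{-34}.
\]
Let $V=V_0$ where $V_0>DN$, and $V=0$ elsewhere. Then $V\le V_0$ and
$V\le V_0^2/(DN)$, so $V$ satisfies both of the required bounds. Also
$|S(f_1,\alpha)|^2\ll DNL^2+V(D\alpha)$.

\medskip\noindent\textbf{Estimation of $S(f_2,\alpha)$.}
At most $Q^k$ values of $d$ occur in $f_2$. Expand $\chi$ and the condition
$d\mid n$ in additive characters, and remove the monotone factor $n^{\sigma-1}$ by
partial summation. Since $(k+1)\log Q\ll L^{3/20}$, we obtain
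\[
|S(f_2,\alpha)|\ll LQ^{k+1}\Theta(\alpha)\ll T^{1/30}\Theta(\alpha),\qquad
\Theta(\alpha)=\sup_{\theta\in\R,\ N'\le N}
\Bigl|\sum_{n\le N'}e(\alpha n^2+\theta n)\Bigr| .
\]
Suppose that $(b,r)=1$, $r\le2X$ and $|\alpha-b/r|\le r^{-2}$. Weyl differencing and
Lemma \ref{min-sum} give
\begin{equation}
\label{weyl}
\Theta(\alpha)^2\ll N+\sum_{h\le2N}\min(N,\|h\alpha\|^{-1})\ll(X/r+N+r)L .
\end{equation}
Choose $(a,q)=1$ with $q\le N$ and $z=|q\alpha-a|\le1/N$. We claim the familiar
consequence
\begin{equation}
\label{weyl2}
\Theta(\alpha)^2\ll XL/\max(q,Xz).
\end{equation}
If $Xz\le q$, take $r=q$ in \eqref{weyl}. Otherwise choose $(b,r)=1$ with $r\le2/z$
and $|r\alpha-b|\le z/2$. Then $b/r\ne a/q$, so
$1\le|ar-bq|\le rz+qz/2\le rz+1/2$. Hence $r\asymp1/z$. As $Xz\le N\le1/z$, the
bound \eqref{weyl} gives $\Theta(\alpha)^2\ll L/z$, proving \eqref{weyl2}.

Let $Z$ be the power of two with $Z/2<\max(q,Xz)\le Z$. Then $\alpha\in\NN(Z)$, so
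$X/Z\le\Upsilon(\alpha)$ if $Z\le N/T^2$, while $X/Z\le T^2N$ otherwise. Therefore
\[
|S(f_2,\alpha)|^2\ll T^{1/10}\bigl(T^2N+\Upsilon(\alpha)\bigr).
\]

\medskip\noindent\textbf{Estimation of $S(f_3,\alpha)$.}
Take $R(\alpha)=|S(f_3,\alpha)|^2$. If $\nu=\omega((n,\Pi))$, then
\[
|f_3(n)|\le|\psi(n)|\binom{\nu}{k}\ll L\,2^{-k}3^{\omega(n)} .
\]
Let $r_2(u)\le\tau(u)$ be the number of representations of $u$ as a sum of two
squares of positive integers. By Parseval's identity and two applications of
Cauchy's inequality,
\begin{align*}
\int_0^1R^2&\le\sum_{x,y\le N}r_2(x^2+y^2)f_3(x)^2f_3(y)^2\\
&\le\Bigl(\sum_{u\le2X}r_2(u)^3\Bigr)^{1/2}\sum_{n\le N}f_3(n)^4
\ll2^{-4k}XL^{88}\ll XH^{-100}. \qedhere
\end{align*}
\end{proof}

The next two lemmas use the hypothesis on $\beta$ to deal with $V$ and $\Upsilon$.

\begin{lem}
\label{periodic}
Suppose that $\beta$ is not resonant and let $\xi$ be $\beta$ or $1/\beta$.
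Uniformly in $t$,
\[
\int_t^{t+1}V(D\alpha)|S_2(\xi\alpha)|^2\dx\alpha\ll XH^{-16}.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}
\label{bohr}
\sum_{\substack{1\le n\le X\\ \|\xi n/D\|\le1/(2D)}}\tau(n)^2\ll XL^3/D .
\end{equation}
Let $1\le j<D$ and $\theta_j=j\xi/D$. Choose $(a,q)=1$ with $q\le X/T$ and
$|q\theta_j-a|\le T/X$. If $q\le T$, then $|qj\xi-aD|\le DT/X$, where $qj$ and $aD$
are nonzero integers of size $O(DT)$. For either value of $\xi$ this makes $\beta$
resonant, because $DT=o(P)$. Hence $q>T$, and Lemma \ref{min-sum} gives
\begin{equation}
\label{type-one}
\sum_{d\le X^{3/4}}\min(X/d,\|d\theta_j\|^{-1})\ll XL/T .
\end{equation}
For $n\le X$ we have
$\tau(n)^2\le\tau_4(n)\le4\sum_{d\mid n,\,d\le X^{3/4}}\tau_3(d)$. The Fej\'er
kernel $D^{-1}\sum_{|j|<D}(1-|j|/D)e(jx)$ is nonnegative, and is at least $4/\pi^2$
when $\|x\|\le1/(2D)$. So the sum in \eqref{bohr} is
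\[
\ll\frac{XL^3}{D}+\max_{1\le j<D}\sum_{d\le X^{3/4}}
\tau_3(d)\min(X/d,\|d\theta_j\|^{-1}).
\]
By Cauchy's inequality and \eqref{type-one}, the second term is
$\ll(XL^9)^{1/2}(XL/T)^{1/2}\ll X/D$. This proves \eqref{bohr}.

The Fourier series $\sum_u\widehat V(u)e(u\theta)$ converges to $V$ in $L^2(0,1)$,
so the argument giving \eqref{local-mean} applies to our integrand. It bounds the
integral by a constant times
\[
\sum_{|Du+\xi n|\le1/2}|\widehat V(u)|\,\rho(n).
\]
If $n=0$ then $u=0$, and this term is $O(XLH^{-34})$. In the other terms $n$
determines $u$, each $u$ arises from $O(1)$ values of $n$, and
$\|\xi n/D\|\le1/(2D)$. By Cauchy's inequality, Lemmas \ref{means} and
\ref{majorant}, and \eqref{bohr}, their total is
\[
\ll(DXH^{-34})^{1/2}(XL^7/D)^{1/2}\ll XH^{-16}. \qedhere
\]
\end{proof}

Counting arguments of the following kind are usual in this subject; compare
\cite{Harman}. We need one that is valid for denominators almost as large as $N$.

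\begin{lem}
\label{arcs}
If $\beta$ is not resonant, then
$\int_\m\Upsilon(\alpha)\Upsilon(\beta\alpha)\dx\alpha\ll XT^{-1/3}$.
\end{lem}

\begin{proof}
It suffices to show, for $1\le Z,Z'\le N/T^2$, that the set of $\alpha\in\m$ with
$\alpha\in\NN(Z)$ and $\beta\alpha\in\NN(Z')$ has measure
\begin{equation}
\label{measure}
\ll HL^8T^{-1/2}ZZ'/X .
\end{equation}
For such an $\alpha$ there are integers with $1\le q\le Z$, $1\le q'\le Z'$,
$|q\alpha-a|\le Z/X$ and $|q'\beta\alpha-a'|\le Z'/X$. Put $m=aq'$ and $m'=a'q$.
Then
\[
|\beta m-m'|=|q(q'\beta\alpha-a')-\beta q'(q\alpha-a)|\le\Delta,\qquad
\Delta=(1+|\beta|)ZZ'/X\ll T^{-4}.
\]
If one of $m,m'$ vanishes, so does the other, and then
$P/X<|\alpha|\ll\min(Z,Z')/X$. These $\alpha$ have measure $O(ZZ'/(PX))$.

Otherwise $0<|m|\le2Hqq'\le M$, where $M=2HZZ'$. The $\alpha$ belonging to one
quadruple $(a,q,a',q')$ have measure
\[
\ll X^{-1}\min(Z/q,Z'/q')\ll X^{-1}(HZZ'/|m|)^{1/2}.
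\]
The integers $m$ and $m'$ determine each other, satisfy $|m'|\asymp|m|$, and arise
from at most $\tau(|m|)\tau(|m'|)$ quadruples. Let $\cN$ be the number of
$1\le m\le M$ with $\|\beta m\|\le\Delta$. Cauchy's inequality and the bound
$\sum_{n\le x}\tau(n)^4/n\ll(\log x)^{16}$ show that the total measure is
\[
\ll X^{-1}(HZZ')^{1/2}\cN^{1/2}L^8 .
\]
So \eqref{measure} follows if $\cN\le M/T$.

Suppose that $\cN>M/T$. Among $0$ and the integers counted by $\cN$, some two differ
by a positive integer $h<T$. Then $z=\|\beta h\|$ satisfies $P/X<z\le2\Delta$, the
lower bound holding because $\beta$ is not resonant. Every $m$ counted by $\cN$ has
$\|zm\|=\|h\beta m\|\le T\Delta$. Since $\Delta\ll M/X$, it follows that
\[
\cN\le(zM+2)(2T\Delta/z+1)\ll T\Delta M+T\Delta/z\ll MT^{-3}+TM/P\ll MT^{-2},
\]
which is a contradiction.
\end{proof}

We can now control the large values of $S_2$. Split the minor arc into
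\[
\m_1=\{\alpha\in\m:|S_2(\alpha)|^2\le T^4N\},\qquad \m_2=\m\setminus\m_1 .
\]
These sets do not depend on $\beta$.

\begin{lem}
\label{large-values}
If $\beta$ is not resonant, then
\[
\int_{\m_2}|S_2(\alpha)S_2(\beta\alpha)|^2\dx\alpha\ll XH^{-15}.
\]
\end{lem}

\begin{proof}
Put $y=|S_2(\alpha)|^2$, $y_1=V(D\alpha)+R(\alpha)$ and
$y_2=T^{1/10}\Upsilon(\alpha)$. Let $y',y_1',y_2'$ be the same functions evaluated
at $\beta\alpha$. On $\m_2$ we have $T^3N<y/T$. So Lemma \ref{majorant} gives
$y\ll y_1+y_2$ there, and hence $y\ll y_1+\min(y,y_2)$. Applying that lemma also to
$y'$, we find that on $\m_2$
\[
yy'\ll y_1y'+yy_1'+y_2y_2'+y^2/T .
\]
We integrate over $\m$, which is covered by $O(H)$ unit intervals.

The two terms containing $V$ contribute $O(XH^{-15})$ by Lemma \ref{periodic}; for
the second we take $\beta\alpha$ as the variable and $\xi=1/\beta$. By Cauchy's
inequality and Lemmas \ref{means} and \ref{majorant}, the two terms containing $R$
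contribute $O(XL^4H^{-49})$. The term $y_2y_2'$ contributes $O(XT^{1/5-1/3})$ by
Lemma \ref{arcs}, and the last term contributes $O(HXL^7/T)$ by Lemma \ref{means}.
\end{proof}

The last lemma says that two sequences $\beta n^2-v$ rarely have many nearby terms.

\begin{lem}
\label{hyperbola}
Let $Y=T^5$, $\beta,\beta'\in\B$ and $w\in\R$. Let $\cN(\beta,\beta',w)$ be the
number of pairs of integers $1\le x,y\le N$ with
\[
|\beta x^2-\beta'y^2-w|\le1 .
\]
Then $\cN(\beta,\beta',w)\ll N$. If $\cN(\beta,\beta',w)\ge N/Y$, there are positive
integers $h,h'\ll Y$ such that
\[
\beta-\beta'(h'/h)^2\ll Y^8/X\qquad\text{and}\qquad w\ll Y^8 .
\]
\end{lem}

\begin{proof}
Either coordinate of a solution determines the other up to $O(1)$ choices. This
gives the first claim, and it lets us discard the $O(1)$ solutions with
$\min(x,y)\le C$, where $C$ is a large constant. Since $\beta$ and $\beta'$ have the
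same sign, the remaining solutions can be listed so that both coordinates increase
strictly.

Suppose that $\cN(\beta,\beta',w)\ge N/Y$. The increments in each coordinate add up
to at most $N$, so at least half of the consecutive differences $(h,h')$ have
$h,h'\ll Y$. Hence one such difference occurs $\gg N/Y^3$ times. Fix it and put
$\Delta=\beta h^2-\beta'h'^2$, so that $\Delta\ll Y^2$. If $(x,y)$ and
$(x+h,y+h')$ are both solutions, subtraction gives
$\beta hx-\beta'h'y=-\Delta/2+O(1)$. The integer $\ell=hy-h'x$ therefore satisfies
\[
\beta\beta'\ell^2=(\beta hx-\beta'h'y)^2-\Delta(\beta x^2-\beta'y^2)
=\Delta^2/4-\Delta w+O(Y^2).
\]
So $\ell$ takes $O(Y)$ values, and one of them occurs for $\gg N/Y^4$ solutions.

For this $\ell$ substitute $y=(h'x+\ell)/h$. The polynomial
\[
\Bigl(\beta-\frac{\beta'h'^2}{h^2}\Bigr)x^2-\frac{2\beta'h'\ell}{h^2}\,x
-\Bigl(\frac{\beta'\ell^2}{h^2}+w\Bigr)
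\]
has modulus at most $1$ at $\gg N/Y^4$ integers in $[1,N]$. Choose three of them at
mutual distances $\gg N/Y^4$. By Lagrange interpolation the three coefficients are
$O(Y^8/X)$, $O(Y^8/N)$ and $O(Y^8)$ respectively. The second bound gives
$\ell\ll Y^{10}/N$, so $\ell=0$. The other two bounds are then those asserted.
\end{proof}

\section{The major arc}

For $j=1,2$ let
\[
U_j(\alpha)=\int_0^{X^{1/j}}e(t^j\alpha)\dx t\ll\min(X,|\alpha|^{-1})^{1/j}.
\]
The Prime Number Theorem with the classical error term gives
$\sum_{p\le x}\log p=x+O(X^{1/j}T^{-20})$ uniformly for $0\le x\le X^{1/j}$. By
partial summation, for $\alpha\in\M$ and any coefficient $\lambda$ of $F$,
\[
S_j(\lambda\alpha)=U_j(\lambda\alpha)+O(X^{1/j}PT^{-20}).
\]
The integral $W(\alpha)=\int_\Omega e(F(\mathbf t)\alpha)\dx\mathbf t$ is the
product of the corresponding $U_j(\lambda\alpha)$. So on $\M$
\[
A(\alpha)S_2(\alpha)S_2(\beta\alpha)=W(\alpha)+O(X^2PT^{-20}).
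\]
Also $W(\alpha)\ll\alpha^{-2}$ for all $\alpha\ne0$. Using \eqref{kernel} we obtain
\[
I(\beta,v;\M)=\int_\R W(\alpha)e(-v\alpha)K(\alpha,\eta)\dx\alpha
+O\bigl(\eta^2XP^2T^{-20}+\eta^2X/P\bigr).
\]
The integral equals $\J(\beta,v)$, again by \eqref{kernel}. This proves
\eqref{major-goal}.

\medskip\noindent\textbf{Estimation of $\J$.}
In this paragraph $\beta$ is fixed, and $\epsilon>0$ is sufficiently small in terms
of the coefficients of $F$.

Suppose that the signs are mixed, and let $n\in\{3,4\}$ be the number of variables.
Substitute $u_j=t_j^2$ for each of the $2n-4$ squared variables, so that
$\mathrm dt_j\ge\mathrm du_j/(2N)$. Then $F$ becomes a linear form on $[0,X]^n$. It
vanishes at $X\mathbf u_0$ for some fixed $\mathbf u_0\in(0,1)^n$. Hence, if
$|v|\le\epsilon X$, it is within $\eta/2$ of $v$ on a set of volume
$\gg\eta X^{n-1}$. It follows that
\begin{equation}
\label{J-mixed}
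\J(\beta,v)\gg\eta^2X^{n-1}N^{4-2n}=\eta^2X\qquad(|v|\le\epsilon X).
\end{equation}

Suppose that the coefficients are positive. The part of the positive orthant where
$F\le u$ has volume $C_Fu^2/2$, and it lies in $\Omega$ if $u\le4\epsilon X$.
Therefore
\begin{equation}
\label{J-positive}
\J(\beta,v)=C_F\int_0^\infty\max(0,\eta-|u-v|)\,u\dx u=C_F\,\eta^2v
\qquad(1\le v\le3\epsilon X).
\end{equation}

\section{The trivial arc}

By H\"older's inequality and Lemma \ref{means}, the integral of
$|A(\alpha)S_2(\alpha)S_2(\beta\alpha)|$ over any unit interval is $O(XL^7)$. Hence,
by \eqref{kernel},
\[
I(\beta,v;\tr)\ll XL^7\sum_{n\ge H-1}n^{-2}\ll XL^7H^{-1}\ll\eta^3X,
\]
which is \eqref{trivial-goal}.

\section{The minor arc}

Say that $(\beta,v)$ and $(\beta',v')$ are \emph{separated} if
$\max(X|\beta-\beta'|,|v-v'|)\ge1$. We show that there cannot be
$J=\lceil T^{100}\rceil$ mutually separated bad pairs. This implies
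\eqref{minor-goal}, since the rectangles centred at the members of a maximal
separated family cover all the bad pairs.

Suppose that $(\beta_j,v_j)$, $1\le j\le J$, are bad and mutually separated. Choose
complex numbers $z_j$ of modulus $1$ with
$z_jI(\beta_j,v_j;\m)=|I(\beta_j,v_j;\m)|$, and put
\[
G(\alpha)=\frac1J\sum_{j=1}^Jz_jS_2(\beta_j\alpha)e(-v_j\alpha).
\]
Averaging over $j$, and then using Cauchy's inequality and Lemma \ref{means}, we get
\begin{equation}
\label{average}
\eta^3X<\int_\m A(\alpha)S_2(\alpha)G(\alpha)K(\alpha,\eta)\dx\alpha
\ll\eta^2(HXL^7)^{1/2}\Bigl(\int_\m|S_2G|^2\dx\alpha\Bigr)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Contribution of $\m_1$.}
By \eqref{local-mean},
\[
\int_\m|G|^2\dx\alpha\ll\frac{HL^2}{J^2}\sum_{i,j}\cN(\beta_i,\beta_j,v_i-v_j).
\]
Fix $j$. By Lemma \ref{hyperbola}, the pairs $(\beta_i,v_i)$ for which the summand
is at least $N/Y$ lie in $O(Y^2)$ rectangles with sides $O(Y^8/X)$ and $O(Y^8)$.
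Since the pairs are separated, there are $O(Y^{18})=O(T^{90})$ of them. Thus
\[
\int_\m|G|^2\dx\alpha\ll HL^2N\bigl(T^{-5}+T^{90}/J\bigr)\ll HL^2NT^{-5}.
\]
By the definition of $\m_1$,
\[
\int_{\m_1}|S_2G|^2\dx\alpha\ll HL^2X/T\ll XH^{-15}.
\]

\medskip\noindent\textbf{Contribution of $\m_2$.}
We have $|G(\alpha)|^2\le J^{-1}\sum_j|S_2(\beta_j\alpha)|^2$, and no $\beta_j$ is
resonant. So Lemma \ref{large-values} gives
\[
\int_{\m_2}|S_2G|^2\dx\alpha\ll XH^{-15}.
\]

Inserting both bounds in \eqref{average} yields $\eta\ll L^4H^{-7}$. This is false
for large $X$, because $\eta=H^{-1/4}$. Hence \eqref{minor-goal} holds.

\section{Proof of the Theorem and of the Corollary}

Let $\E_X$ be the set of $\beta\in\B$ which are resonant or belong to a bad pair.
The resonant $\beta$ are covered by $O(P^3)$ intervals of length $2/X$. So, by
\eqref{minor-goal}, $\E_X$ is covered by $O(T^{100})$ such intervals. Let $X$ run
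through the powers of two, and let $\E$ be the set of $\beta$ which lie in $\E_X$
for infinitely many $X$. For every $s>0$ we have
\[
\sum_{X=2^j}\exp\bigl(100(\log X)^{1/4}\bigr)X^{-s}<\infty ,
\]
so the $s$-dimensional Hausdorff measure of $\E$ is zero. Thus $\E$ has dimension
zero.

Fix $\beta\in\B\setminus\E$. By \eqref{major-goal} and \eqref{trivial-goal}, for all
large $X=2^j$ and \emph{all} real $v$,
\begin{equation}
\label{final}
I(\beta,v;\R)=\J(\beta,v)+O(\eta^3X).
\end{equation}
We take $c=\kappa/2$.

Suppose that the signs are mixed, and put $v=-\varpi$. By \eqref{count},
\eqref{J-mixed} and \eqref{final}, the inequality $|F+\varpi|<\eta$ has
$\gg\eta XL^{-4}$ solutions in primes not exceeding $X$. This number tends to
infinity with $X$. Since $\eta=\exp(-L^\kappa/4)<\exp(-L^c)$, part (i) follows.

Suppose that the coefficients are positive and that $v$ is large. Choose $X=2^j$
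with $\epsilon X\le v<2\epsilon X$. By \eqref{J-positive} and \eqref{final},
\begin{equation}
\label{final-positive}
I(\beta,u;\R)=(1+O(\eta))\,C_F\,\eta^2v\qquad(|u-v|\le\delta+1).
\end{equation}
Taking $u=v$ gives a solution of $|F-v|<\eta<\exp(-(\log v)^c)$. Next, every prime
solution of $|F-v|<\delta$ lies in $\Omega$. So \eqref{count} gives
\[
\int_{|u-v|\le\delta-\eta}I(\beta,u;\R)\dx u
\le\eta^2\sum_{|F-v|<\delta}\ \prod_j\log p_j
\le\int_{|u-v|\le\delta+\eta}I(\beta,u;\R)\dx u .
\]
With \eqref{final-positive} this proves \eqref{asymptotic}, and completes the proof
of the Theorem. \qed

\medskip
For the Corollary, let $\beta$ be irrational and let $X=q^2$, where $q$ runs through
the large denominators of the convergents to $\beta$. For $1\le r<q$ we have
$\|r\beta\|>1/(2q)>P/X$. As $P<q$, the number $\beta$ is not resonant.

Fix rational numbers $\varpi$, $\delta>0$ and $B>0$. Let $\mathcal M$ be the set of
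$\mu\in[-B,B]$ for which $|F+\mu2^m+\varpi|<\delta$ has no solution. Choose $m$ with
$\epsilon X/(4B)<2^m\le\epsilon X/(2B)$. If $\mu\in\mathcal M$ and $X$ is large,
then $v=-\mu2^m-\varpi$ satisfies $|v|\le\epsilon X$ and $I(\beta,v;\R)=0$. By
\eqref{major-goal}, \eqref{trivial-goal} and \eqref{J-mixed}, the pair $(\beta,v)$
is bad. So \eqref{minor-goal} shows that $\mathcal M$ is covered by at most
$T^{100}$ intervals of length $O_B(1/X)$. This holds for arbitrarily large $X$, and
hence $\mathcal M$ has Hausdorff dimension zero. Taking the union over the countably
many triples $(\varpi,\delta,B)$ proves the Corollary. \qed

\begin{thebibliography}{99}

\bibitem{Bourgain} J.~Bourgain, \emph{A quantitative Oppenheim theorem for generic
diagonal quadratic forms}, Israel J. Math. 215 (2016), 503--512.

\bibitem{BCP} J.~Br\"udern, R.J.~Cook and A.~Perelli, \emph{The values of binary
linear forms at prime arguments}, in: Sieve Methods, Exponential Sums, and their
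Applications in Number Theory, Cambridge Univ. Press, 1997, 87--100.

\bibitem{CF} R.J.~Cook and A.~Fox, \emph{The values of ternary quadratic forms at
prime arguments}, Mathematika 48 (2001), 137--149.

\bibitem{Gambini} A.~Gambini, \emph{Diophantine approximation with one prime, two
squares of primes and one $k$-th power of a prime}, Open Math. 19 (2021);
arXiv:1703.02381.

\bibitem{Ghosh} Amit Ghosh, \emph{The distribution of $\alpha p^2$ modulo $1$},
Proc. London Math. Soc. 42 (1981), 252--269.

\bibitem{GK} Anish Ghosh and V.V.~Kumaraswamy, \emph{Some new results in
quantitative Diophantine approximation}, arXiv:2111.12069.

\bibitem{GS} B.~Green and M.~Sawhney, \emph{Primes of the form $p^2+nq^2$},
Acta Math., to appear.

\bibitem{Harman} G.~Harman, \emph{The values of ternary quadratic forms at prime
arguments}, Mathematika 51 (2004), 83--96.

\bibitem{HBP} D.R.~Heath-Brown and J.-C.~Puchta, \emph{Integers represented as a sum
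of primes and powers of two}, Asian J. Math. 6 (2002), 535--565.

\bibitem{LS} A.~Languasco and V.~Settimi, \emph{On a Diophantine problem with one
prime, two squares of primes and $s$ powers of two}, Acta Arith. 154 (2012),
385--412.

\bibitem{LZ1} A.~Languasco and A.~Zaccagnini, \emph{On a Diophantine problem with
two primes and $s$ powers of two}, Acta Arith. 145 (2010), 193--208.

\bibitem{LZ2} A.~Languasco and A.~Zaccagnini, \emph{A Diophantine problem with a
prime and three squares of primes}, J. Number Theory 132 (2012), 3016--3028.

\bibitem{Leng} J.~Leng, \emph{Improved quadratic Gowers uniformity for the M\"obius
function}, arXiv:2212.09635.

\bibitem{LL} H.~Li and Z.~Liu, \emph{$6$ powers of $2$ in the Linnik--Goldbach
problem}, arXiv:2610.15784.

\bibitem{LW} W.P.~Li and T.Z.~Wang, \emph{Diophantine approximation by a prime,
squares of two primes and powers of two}, Pure Appl. Math. (Xi'an) 21 (2005),
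295--299.

\bibitem{Linnik} Yu.V.~Linnik, \emph{Prime numbers and powers of two}, Trudy Mat.
Inst. Steklov. 38 (1951), 152--169.

\bibitem{Parsell} S.T.~Parsell, \emph{Diophantine approximation with primes and
powers of two}, New York J. Math. 9 (2003), 363--371.

\bibitem{PW} S.T.~Parsell and T.D.~Wooley, \emph{Exceptional sets for Diophantine
inequalities}, arXiv:1209.2740.

\bibitem{PR} J.~Pintz and I.Z.~Ruzsa, \emph{On Linnik's approximation to Goldbach's
problem, I}, Acta Arith. 109 (2003), 169--194.

\bibitem{Four} \emph{Sums of four squares of primes}, preprint (2026),
arXiv:2612.18845.

\bibitem{TT} T.~Tao and J.~Ter\"av\"ainen, \emph{Quantitative bounds for Gowers
uniformity of the M\"obius and von Mangoldt functions}, arXiv:2107.02158.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge Univ. Press,
2006.

\bibitem{Vaughan74} R.C.~Vaughan, \emph{Diophantine approximation by prime numbers,
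II}, Proc. London Math. Soc. 28 (1974), 385--401.

\bibitem{VaughanBook} R.C.~Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed.,
Cambridge Univ. Press, 1997.

\bibitem{Wooley} T.D.~Wooley, \emph{Slim exceptional sets for sums of four squares},
Proc. London Math. Soc. 85 (2002), 1--21.

\end{thebibliography}

\end{document}
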